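\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{On the polynomial complexity of exchange methods for total variation minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exchange algorithm that solves total variation regularized problems over measures by adding to a grid all the local maximizers of the dual certificate that exceed one. Its linear convergence was known only asymptotically, under a non-degeneracy condition on the unknown solution. Our main result is that on an interval, with piecewise analytic measurement functions, it converges linearly from the first iteration, for all data and with no condition on the solution. For Fourier measurements up to frequency $n$, accuracy $\eps$ is reached in $O(s\log(1/\eps)\min\{n,\log(1/\eps)\})$ iterations, where $s$ is the number of atoms of a solution. Adding only the global maximizer, as the fully corrective Frank--Wolfe method does, can take exponentially more iterations. In dimension $d\ge2$ the main theorem fails as stated. There we give a nested exchange method of polynomial complexity for fixed $d$, and show that the sliding Frank--Wolfe method terminates finitely for analytic problems, again without non-degeneracy.
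\end{abstract}

\section{Introduction}

\subsection{The problem}

This paper is about the number of iterations that exchange algorithms need to solve
\begin{equation}\label{eq:primal}\tag{$\calP(\Omega)$}
 \min_{\mu\in\calM(\Omega)} J(\mu)=\norm{\mu}_{\calM}+f(A\mu).
\end{equation}
Here $\Omega\subset\R^d$ is compact, $\calM(\Omega)$ is the space of signed Radon measures with the total variation norm, $f$ is convex, and $A\mu=(\int a_i\,d\mu)_{i=1}^m$ for continuous measurement functions $a_i$.

The problem has a solution with $s\le m$ atoms. An exchange algorithm looks for them by solving the problem on a finite grid $\Omega_k$. This produces a \emph{dual certificate} $p_k$, a linear combination of the $a_i$ with $|p_k|\le1$ on $\Omega_k$. The grid is then enlarged at places where $|p_k|>1$.

Flinth, de Gournay and Weiss \cite{FGW} analyzed the rule that adds every local maximizer of $|p_k|$ above $1$. They proved a linear rate after an unspecified number of iterations, under the \emph{non-degenerate source condition} of \cite{DP}: the solution is unique, and the optimal certificate reaches $\pm1$ only at its atoms, with invertible Hessians there. In their one-dimensional experiment, however, the objective error decays geometrically from the start. We prove that on an interval neither the waiting time nor the non-degeneracy is needed.

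\subsection{Applications}

With $f(z)=\frac\lambda2\norm{z-y}_2^2$, problem \eqref{eq:primal} is the Beurling LASSO. When $f$ is the indicator function of $\{y\}$, it is basis pursuit. The one-dimensional case covers super-resolution from Fourier or Gaussian measurements \cite{CFG,DP} and the fitting of splines with free knots \cite{UFW}. It also covers best uniform approximation, the original purpose of exchange methods \cite{Remez}: for basis pursuit with $y=(1,0,\dots,0)$, the optimal value is the inverse of the uniform distance from $a_1$ to the span of $a_2,\dots,a_m$.

Degenerate instances are common in these applications. For basis pursuit from the low frequencies of a positive measure, the constant $1$ is an optimal certificate. For the Beurling LASSO, non-degeneracy fails at a value of $\lambda$ where a new spike is about to enter. For splines, the certificate can equal $1$ on a whole interval.

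\subsection{Convergence results in signal processing}

Adding one global maximizer per iteration gives the fully corrective Frank--Wolfe method, with error $O(1/k)$ for smooth $f$ \cite{BP}. The published linear or faster rates that we know of require a form of non-degeneracy. This is the case for the asymptotic linear rates of \cite{FGW,PW,BCFW}, for adaptive dyadic refinement \cite{FGW2}, for the lazy and Newton variants of \cite{HW}, and for conic particle descent \cite{Chizat}. It is also the case for the finite termination of the sliding Frank--Wolfe algorithm \cite{DDPS}. The constants in these results depend on the curvature of the unknown optimal certificate, so they give no polynomial bound valid for all data.

\subsection{Related ideas in semi-infinite and linear programming}

The dual of \eqref{eq:primal} is a semi-infinite program. In that field too, fast rates for exchange methods are local and rest on regularity of the solution \cite{HK,SK}. Polynomial complexity is available through other algorithms: semidefinite programming for one-dimensional Fourier data \cite{CFG}, and the ellipsoid method given a maximization oracle \cite{GLS}. Our purpose is to obtain it for the exchange method itself.

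Our starting point is the observation behind Clarkson's algorithms for linear programming \cite{Clarkson}: a relaxation with the wrong value must violate one of the few constraints that define the optimum. Clarkson reweights the violated constraints. We show that on an interval, the insertion of local maximizers already prevents any fixed constraint from being violated often.

\subsection{Contribution}

Our results are the following.
\begin{enumerate}
\item For $d=1$ and piecewise analytic $a_i$, the algorithm of \cite{FGW} satisfies
\[
 J(\mu_k)-\min J\le C\exp\Big(-\frac{k}{2sM}\Big)\qquad\text{for all }k\ge0,
\]
where $C$ is explicit and $M$ depends only on the $a_i$ and the initial grid (Theorem~\ref{th:linear}). The function $f$ need not be smooth, and neither the primal nor the dual solution need be unique.
\item If the initial grid resolves the scale of the $a_i$, then $O(s\log^2(1/\eps))$ iterations suffice, independently of $M$ (Theorem~\ref{th:explicit}). For Fourier measurements all constants are universal (Corollary~\ref{cor:fourier}). To our knowledge, these are the first polynomial bounds for this algorithm.
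\item Adding all the local maximizers is essential. On a Beurling LASSO with quadratic splines, it takes $O(m^3)$ iterations to reach an accuracy for which the Frank--Wolfe rule needs $2^{(m-3)/2}$ (Theorem~\ref{th:single}). The order $s\log(1/\eps)$ is optimal for splines, and the first result is false for $d=2$ (Proposition~\ref{prop:sharp}).
\item For every fixed $d$, a nested exchange method solves $O((m\log(1/\eps))^d)$ finite problems (Theorem~\ref{th:nested}). For analytic problems, alternating exchange steps and continuous descents reaches an exact solution in finitely many iterations (Theorem~\ref{th:sliding}).
\end{enumerate}
The planar counterexample uses non-unique dual solutions. We leave open whether the unmodified rule always converges linearly for $d\ge2$ when the $a_i$ are analytic and $f$ is smooth.

\section{Preliminaries}

\subsection{Notation}

We write $A(x)=(a_1(x),\dots,a_m(x))$, $A^*q=\sum_iq_ia_i$ and $J^\star=\min J$. For a compact interval $I$, its length is $|I|$ and $\norm h_I=\max_I|h|$. Markov's inequality \cite{BE} states that every polynomial $P$ of degree at most $N$ satisfies
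\begin{equation}\label{eq:markov}
 |I|\,\norm{P'}_I\le2N^2\norm P_I .
\end{equation}
For a compact set $Z\subseteq\Omega$, the problem $\calP(Z)$ is the minimization of $J$ over $\calM(Z)$. Its dual is
\begin{equation}\tag{$\calD(Z)$}
 \max\{D(q):\ |A^*q|\le1\text{ on }Z\},\qquad D(q)=\inf_z\big(f(z)+\sprod{q,z}\big).
\end{equation}

\subsection{Existence results and duality}

Throughout, $\Omega_0$ denotes the initial grid and the following assumption is in force.

\begin{assumption}\label{ass:f}
The function $f$ is convex and bounded below. Either it is finite everywhere, or it is polyhedral and $J$ is finite at some measure in $\calM(\Omega_0)$.
\end{assumption}

\begin{prop}\label{prop:duality}
Let $Z\subseteq\Omega$ be compact and nonempty, with $Z\supseteq\Omega_0$ if $f$ is not finite everywhere. Then $\calP(Z)$ and $\calD(Z)$ have solutions and the same value. Some solution of $\calP(Z)$ has at most $m$ atoms.
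\end{prop}
\begin{proof}
This is standard. The function $z\mapsto\min\{\norm\mu_\calM:\mu\in\calM(Z),A\mu=z\}$ is the gauge of the convex hull of $\pm A(Z)$. By Carath\'eodory's theorem the minimum is attained with at most $m$ atoms. The gauge is coercive, its domain is a subspace, and its conjugate is the indicator function of the feasible set of $\calD(Z)$. Fenchel's duality theorem \cite[Theorem~31.1]{Rock} gives the rest.
\end{proof}

The next lemma is the only information on $f$ that our upper bounds for exchange methods use.

\begin{lem}\label{lem:gap}
Let $(\mu,q)$ solve $\calP(Z)$ and $\calD(Z)$, and let $p=A^*q$. For every $\nu\in\calM(\Omega)$,
\begin{equation}\label{eq:gap}
 J(\mu)-J(\nu)\le\int p\,d\nu-\norm\nu_\calM .
\end{equation}
In particular, $J(\mu)\le J(\nu)+\eps\norm\nu_\calM$ if $|p|\le1+\eps$ on the support of $\nu$. If moreover $f$ has an $L$-Lipschitz gradient and $q^\circ$ solves $\calD(Z^\circ)$ with $Z^\circ\supseteq Z$, then
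\begin{equation}\label{eq:strong}
 \norm{q-q^\circ}_2^2\le2L\big(D(q)-D(q^\circ)\big).
\end{equation}
\end{lem}
\begin{proof}
We have $J(\mu)=D(q)\le f(A\nu)+\sprod{q,A\nu}$, which is \eqref{eq:gap}. If $f$ has an $L$-Lipschitz gradient, then $D$ is $\frac1L$-strongly concave. Since $q$ maximizes $D$ over a convex set containing $q^\circ$, we get \eqref{eq:strong}.
\end{proof}

\section{The exchange algorithm on an interval}

\subsection{The algorithm}

In this section $\Omega$ is a compact interval and the finite set $\Omega_0$ contains its endpoints. This includes the circle, cut at a grid point. The closed intervals between consecutive points of a grid are its \emph{cells}. We denote by $H$ the largest length of a cell of $\Omega_0$.

At iteration $k\ge0$, the algorithm picks any solutions $\mu_k$ of $\calP(\Omega_k)$ and $q_k$ of $\calD(\Omega_k)$, sets $p_k=A^*q_k$, and updates
\begin{equation}\label{eq:rule}
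 \Omega_{k+1}=\Omega_k\cup X_k,\qquad X_k=\{x:\ x\text{ is a local maximizer of }|p_k|,\ |p_k(x)|>1\}.
\end{equation}
The upper bounds below remain true if finitely many other points are added at each iteration. These may be local maximizers of value exactly $1$, as in \cite{FGW}, or the output of a gradient descent. Since the grids are nested, $J(\mu_k)$ is non-increasing.

\begin{assumption}\label{ass:analytic}
The restriction of each $a_i$ to each cell of $\Omega_0$ extends to a real analytic function in a neighborhood of that cell.
\end{assumption}

Polynomials, trigonometric polynomials, Gaussians, exponentials, and splines with knots in $\Omega_0$ all qualify. The set $X_k$ is then finite: on a cell of $\Omega_0$ that meets it, $p_k$ is not constant and has finitely many critical points.

\begin{assumption}\label{ass:bounded}
The certificates $p_k$ have a common Lipschitz constant $G>0$.
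\end{assumption}

This holds under either of the two hypotheses used in \cite{FGW} for plain convergence, because each makes $(q_k)$ bounded. If $A$ is surjective on $\calM(\Omega_0)$, the feasible set of $\calD(\Omega_0)$ is bounded. If $f$ has a Lipschitz gradient, the set $\{D\ge D(0)\}$ is bounded. The constant $G$ will enter the iteration counts only through its logarithm.

\subsection{Auxiliary results}

The rate is governed by the following quantity.

\begin{defi}
The \emph{Markov constant} is the least $M\ge1$ such that $|I|\,\norm{h'}_I\le M\norm h_I$ for all $h\in\operatorname{span}(1,a_1,\dots,a_m)$ and all intervals $I$ contained in a cell of $\Omega_0$.
\end{defi}

For splines of degree $N\ge1$, inequality \eqref{eq:markov} gives $M\le2N^2$, whatever $m$ is. Uniform inequalities of this type for analytic families are well known, see \cite{RY}. We include a short proof.

\begin{lem}\label{lem:M}
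Under Assumption~\ref{ass:analytic}, $M$ is finite.
\end{lem}
\begin{proof}
Fix a cell $K$, and let $V$ be the finite-dimensional space of the restrictions to $K$ of the functions $h$. For $x\in K$, no nonzero $h\in V$ has all its derivatives zero at $x$. Hence $h\mapsto(h(x),\dots,h^{(N)}(x))$ is injective for some $N$, and it stays so for nearby $x$. By compactness there are $N$ and $c>0$ with $\max_{j\le N}|h^{(j)}(x)|\ge c\norm h_K$ for all $x\in K$ and $h\in V$.

Let $I=[x,x+\ell]\subseteq K$ with $\ell\le1$, and let $P$ be the Taylor polynomial of $h$ of degree $N$ at $x$. With positive constants independent of $h$ and $I$,
\[
 \norm P_I\ge c'\ell^N\norm h_K,\qquad \norm{h-P}_I+\ell\norm{h'-P'}_I\le C'\ell^{N+1}\norm h_K .
\]
For $\ell$ at most some $\ell_0>0$, the last quantity is at most $\frac12\norm P_I$. Then \eqref{eq:markov} gives $\ell\norm{h'}_I\le(2N^2+\frac12)\norm P_I\le(4N^2+1)\norm h_I$. A longer interval is a union of intervals of length $\ell_0$, which costs a factor of at most $|K|/\ell_0$.
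\end{proof}

We say that $\xi\in\Omega$ is \emph{$\eps$-violated} at iteration $k$ if $|p_k(\xi)|>1+\eps$. Let $r_k^-(\xi)$ and $r_k^+(\xi)$ be the distances from $\xi$ to $\Omega_k\cap(-\infty,\xi]$ and to $\Omega_k\cap[\xi,\infty)$. Both are non-increasing in $k$ and at most $H$. The key fact is that each violation of $\xi$ shrinks one of them by a fixed factor.

\begin{lem}\label{lem:step}
Under Assumptions~\ref{ass:analytic} and \ref{ass:bounded}, let $\xi$ be $\eps$-violated at iteration $k$. Then $r_k^\pm(\xi)>\eps/G$, and there is a side $\sigma\in\{-,+\}$ with the following properties.
\begin{enumerate}
\item[(i)] $r_{k+1}^\sigma(\xi)\le(1-1/M)\,r_k^\sigma(\xi)$.
\item[(ii)] Suppose that, between $\xi$ and its neighbor in $\Omega_k$ on the side $\sigma$, the function $p_k$ is uniformly within $\eps/4$ of a polynomial of degree at most $N$, where $N\ge1$. Then (i) also holds with $5N^2$ in place of $M$.
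\end{enumerate}
\end{lem}
\begin{proof}
The first claim holds because $|p_k|\le1$ on $\Omega_k$.

Let $W$ be the connected component of $\{|p_k|>1\}$ containing $\xi$. It is an open interval that misses $\Omega_k$. One of the functions $h=\pm p_k-1$ is positive on $W$ and vanishes at both its endpoints. A maximizer $x$ of $h$ on $W$ belongs to $X_k$. By symmetry we may suppose $x\ge\xi$, and we take $\sigma=+$. Let $\zeta$ be the right endpoint of $W$ and $I=[\xi,\zeta]$. Then
\[
 |I|\le r_k^+(\xi),\qquad h(\zeta)=0,\qquad h(x)=\norm h_I>\eps,\qquad r_{k+1}^+(\xi)\le|I|-(\zeta-x).
\]
The interval $I$ lies in a cell of $\Omega_0$, so
\[
 h(x)\le\norm{h'}_I(\zeta-x)\le M\,h(x)\,\frac{\zeta-x}{|I|}.
\]
Thus $\zeta-x\ge|I|/M$, which proves (i).

In case (ii), take $P$ of degree at most $N$ with $\norm{h-P}_I\le\eps/4\le h(x)/4$. By \eqref{eq:markov},
\[
 \tfrac12h(x)\le P(x)-P(\zeta)\le\frac{2N^2}{|I|}\cdot\tfrac54h(x)\,(\zeta-x).
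\]
Thus $\zeta-x\ge|I|/(5N^2)$.
\end{proof}

We call such an iteration a \emph{$\sigma$-step} for $\xi$.

\subsection{Global linear convergence rate}

We can now prove the main result. It compares $\mu_k$ with every sparse measure, optimal or not.

\begin{theo}\label{th:linear}
Under Assumptions~\ref{ass:f}--\ref{ass:bounded}, let $\nu$ be any measure with at most $s\ge1$ atoms. For all $k\ge0$,
\[
 J(\mu_k)-J(\nu)\le e\,GH\,\norm\nu_\calM\exp\Big(-\frac{k}{2sM}\Big).
\]
In particular, this bounds $J(\mu_k)-J^\star$ for some $s\le m$. If $f$ has an $L$-Lipschitz gradient, the dual solution $q^\star$ also satisfies $\norm{q_k-q^\star}_2^2\le2L(J(\mu_k)-J^\star)$.
\end{theo}
\begin{proof}
Set $\eps=eGH\exp(-k/(2sM))$. If $\eps\ge GH$, no point is ever $\eps$-violated and Lemma~\ref{lem:gap} applies directly. Suppose that $\eps<GH$.

Fix an atom $\xi$ of $\nu$ and a side $\sigma$. At the $j$-th $\sigma$-step for $\xi$, Lemma~\ref{lem:step} gives $\eps/G<(1-1/M)^{j-1}H$. Therefore
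\[
 j<1+M\log(GH/\eps)=1+\frac k{2s}-M\le\frac k{2s}.
\]
Summing over the two sides and the atoms, fewer than $k$ iterations have an $\eps$-violated atom. So there is $k'\le k$ with $|p_{k'}|\le1+\eps$ on the support of $\nu$. By Lemma~\ref{lem:gap},
\[
 J(\mu_k)\le J(\mu_{k'})\le J(\nu)+\eps\norm\nu_\calM .
\]
The other claims follow from Proposition~\ref{prop:duality} and \eqref{eq:strong}.
\end{proof}

\begin{rem}
The maximizers need not be exact. It suffices to add, in each component of $\{|p_k|>1\}$, one point where $|p_k|-1$ is at least half its maximum on that component. Then $\norm h_I\le2h(x)$ in the proof of Lemma~\ref{lem:step}(i), and the theorem holds with $2M$ in place of $M$.
\end{rem}

\subsection{Explicit estimates}

The constant $M$ may grow with $m$. On short intervals, however, an analytic function is close to a polynomial of low degree. This gives a second bound that does not involve $M$, and replaces $M$ by $\sqrt M$ in the first.

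\begin{theo}\label{th:explicit}
Under Assumptions~\ref{ass:f} and \ref{ass:analytic}, let $\rho\ge H$ and $B\ge1$. Suppose that the restriction of each $p_k$ to each cell of $\Omega_0$ extends holomorphically to the complex $\rho$-neighborhood of the cell, with modulus at most $B$. Let $0<\eps\le1$ and $\Lambda=\log_2(16B/\eps)$.
\begin{enumerate}
\item[(i)] If $\nu$ has at most $s$ atoms, then $J(\mu_k)\le J(\nu)+\eps\norm\nu_\calM$ for
\[
 k\ge s\,\Lambda\min\{18\sqrt M,\ 33\Lambda\}.
\]
\item[(ii)] For every $\nu\in\calM(\Omega)$, we have $J(\mu_k)\le J(\nu)+\frac32\eps\norm\nu_\calM$ for $k\ge66\,\#\Omega_0\,(\Lambda+1)\Lambda^2$.
\end{enumerate}
\end{theo}
\begin{proof}
By Cauchy's estimates, Assumption~\ref{ass:bounded} holds with $G=B/\rho$. Let $1\le j\le\Lambda$ and $N_j=\lfloor\Lambda/j\rfloor\ge1$. Let $I$ be an interval of length at most $2^{1-j}\rho$ in a cell of $\Omega_0$. The Taylor polynomial $P$ of $p_k$ of degree $N_j$ at the center of $I$ satisfies
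\begin{equation}\label{eq:taylor}
 \norm{p_k-P}_I\le B\sum_{i>N_j}2^{-ji}\le2B\,2^{-j(N_j+1)}\le2B\,2^{-\Lambda}\le\eps/4 .
\end{equation}

Fix a point $\xi$ and a side $\sigma$. Say that a $\sigma$-step at iteration $k$ has \emph{level} $j$ if $2^{-j}\rho<r_k^\sigma(\xi)\le2^{1-j}\rho$. Since $\eps\rho/B<r_k^\sigma(\xi)\le\rho$, only levels $1\le j\le\Lambda$ occur. By Lemma~\ref{lem:step} and \eqref{eq:taylor}, a step of level $j$ multiplies $r_k^\sigma(\xi)$ by at most $1-1/M_j$, where $M_j=\min\{M,5\Lambda^2/j^2\}\ge1$. Hence there are at most $1+M_j\log2\le2M_j$ steps of level $j$. Moreover,
\[
 \sum_jM_j\le\int_0^\infty\min\Big\{M,\frac{5\Lambda^2}{t^2}\Big\}dt=2\sqrt{5M}\,\Lambda,
 \qquad \sum_jM_j\le\frac{5\pi^2}6\Lambda^2 .
\]
Counting both sides, every point is $\eps$-violated at most $\Lambda\min\{18\sqrt M,33\Lambda\}$ times during the whole run. Claim (i) follows as in Theorem~\ref{th:linear}.

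For (ii), split the positive and negative parts $\nu^\pm$ among the cells of $\Omega_0$. By Carath\'eodory's theorem, each piece has the same moments of degrees $0,\dots,N_1$ as a positive measure on the same cell with at most $N_1+1$ atoms. Let $\tilde\nu^\pm$ be the sums of these measures. Together they have at most $2\,\#\Omega_0(\Lambda+1)$ atoms, so at some iteration $k'\le k$ none of them is $\eps$-violated. By \eqref{eq:gap}, and \eqref{eq:taylor} with $j=1$,
\[
 J(\mu_{k'})-J(\nu)\le\int(p_{k'}-1)\,d\tilde\nu^++\int(-p_{k'}-1)\,d\tilde\nu^-+\frac\eps2\norm\nu_\calM\le\frac32\eps\norm\nu_\calM .\qedhere
\]
\end{proof}

For Fourier measurements, the constants depend neither on $f$ nor on the data.

\begin{cor}\label{cor:fourier}
Let $\Omega=[0,1]$, let the $a_i$ be real trigonometric polynomials of period $1$ and degree at most $n\ge1$, and let $H\le1/(2\pi n)$. Under Assumption~\ref{ass:f}, if $\mu^\star$ is a solution with at most $s\ge1$ atoms, then for all $k\ge0$,
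\[
 J(\mu_k)-J^\star\le87\,\norm{\mu^\star}_\calM\ \min\Big\{2^{-k/(54sn)},\ 2^{-\sqrt{k/(33s)}}\Big\}.
\]
Each set $X_k$ has at most $2n$ points.
\end{cor}
\begin{proof}
Bernstein's inequality $\norm{p'}_\Omega\le2\pi n\norm p_\Omega$ gives $\norm{p_k}_\Omega\le1+\frac12\norm{p_k}_\Omega$, so $\norm{p_k}_\Omega\le2$. By the maximum principle, $|p_k(x+iy)|\le2e^{2\pi n|y|}$. We may thus take $\rho=1/(2\pi n)$ and $B=87/16>2e$.

To bound $M$, parametrize a subinterval of a cell by the angle $\theta\in[-\omega,\omega]$ measured from its center, where $\omega\le1/(2n)$. Put $t=\tan(\theta/2)$ and $\tau=\tan(\omega/2)\le0.26/n$. A trigonometric polynomial of degree $n$ reads $h=P(t)/(1+t^2)^n$ with $\deg P\le2n$. On this interval $\norm P\le1.07\norm h$, so by \eqref{eq:markov},
\[
 \Big|\frac{dh}{d\theta}\Big|=\Big|\tfrac12(1+t^2)^{1-n}P'(t)-nth\Big|\le\Big(\frac{2.14\,n^2}\tau+n\tau\Big)\norm h .
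\]
Since $2\omega\le4\tau$, we get $M\le9n^2$.

Now apply Theorem~\ref{th:explicit}(i) with $\Lambda=\max\{k/(54sn),\sqrt{k/(33s)}\}$, that is, with $\eps=87\cdot2^{-\Lambda}$. If this $\eps$ exceeds $1$, the claim follows from Lemma~\ref{lem:gap} and $|p_k|\le2$. Finally, the derivative of a nonconstant $p_k$ has at most $2n$ zeros per period.
\end{proof}

\begin{cor}
Let $a_i(x)=\exp(-(x-x_i)^2/(2\rho^2))$ with arbitrary centers $x_i$, let $f(z)=\frac\lambda2\norm{z-y}_2^2$, and let $H\le\rho$. Then Theorem~\ref{th:explicit} applies with $B=\max\{1,\sqrt{em}\,\lambda\norm y_2\}$.
\end{cor}
\begin{proof}
We have $q_k=\lambda(y-A\mu_k)$, and $J(\mu_k)\le J(0)$ gives $\norm{q_k}_2\le\lambda\norm y_2$. Each $a_i$ has modulus at most $\sqrt e$ within distance $\rho$ of the real axis.
\end{proof}

\section{Lower bounds}

\subsection{Adding only the global maximizer}

The fully corrective Frank--Wolfe rule replaces $X_k$ in \eqref{eq:rule} by one global maximizer of $|p_k|$. We show that it admits no polynomial bound, even for quadratic splines and a quadratic $f$. The example is recursive, in the spirit of the Klee--Minty cube \cite{KM}. It chains $N$ bisection searches, so that each step of one search moves the target of the next.

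\begin{theo}\label{th:single}
For every $N\ge2$ there is a Beurling LASSO on an interval, with $m=2N+1$ continuous measurement functions that are quadratic on the cells of $\Omega_0$, with the following properties. The Frank--Wolfe rule has $J(\mu_k)-J^\star\ge2^{-20N}$ for all $k\le2^{N-1}$, however ties are broken. The rule \eqref{eq:rule} gets below this error in $O(N^3)$ iterations.
\end{theo}
\begin{proof}
\emph{The instance.} Let $\Omega=[0,2N]$ and $\Omega_0=\{0,1,\dots,2N\}$. \emph{Block} $j$ is the interval $[2j-1,2j]$, with local coordinate $x\in[0,1]$. Set
\[
 c_j=256^{\,j-N},\quad \eta=\frac{16^{-N}}{10},\quad \omega=\frac{\eta^2}4,\quad w_j=\omega^{j-1},\quad \Gamma=1+\frac{2N}{c_1}.
\]
For $q=(q_0,z_1,t_1,\dots,z_N,t_N)$, define $A^*q$ to be $q_0$ at the point $0$, to be
\[
 q_0+c_j(2z_jx-q_0x^2-t_j)\quad\text{on block }j,
\]
and to interpolate linearly on the other cells. With $z_0=z_{N+1}=0$ and $\theta_j=\frac13+\frac12z_{j-1}$, let
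\[
 -D(q)=-\Gamma q_0+\eta q_0^2+\sum_{j=1}^Nw_j\big(t_j-2\theta_jz_j+\eta z_j^2+\eta t_j^2\big).
\]
For $j\ge2$ we have $w_j|z_{j-1}z_j|\le\frac\eta4(w_{j-1}z_{j-1}^2+w_jz_j^2)$. So the quadratic part $Q$ of $-D$ satisfies
\begin{equation}\label{eq:Q}
 Q(q)\ge\frac\eta2\Big(q_0^2+\sum_jw_j(z_j^2+t_j^2)\Big).
\end{equation}
A linear change of the variable $q$, which amounts to a change of basis of the $a_i$, therefore turns $D$ into $\sprod{y,q}-\frac12\norm q_2^2$. This is the dual objective for $f(z)=\frac12\norm{z-y}_2^2$. We keep the original coordinates.

\emph{The iterates.} Say that a dyadic interval of length $2^{-\ell}$ has depth $\ell$. Suppose that the grid cuts each block into dyadic cells of depth at most $4N-3$, and has no other point than $0$ outside the blocks. Set $q_0=1$. For $j=1,\dots,N$ in turn, let $[u_j,v_j]$ be the cell of block $j$ containing $\theta_j$, let $\ell_j$ be its depth, and set
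\[
 z_j=\tfrac12(u_j+v_j),\qquad t_j=u_jv_j .
\]
On block $j$ we then have
\begin{equation}\label{eq:block}
 A^*q=1+c_j(x-u_j)(v_j-x)\ge0 .
\end{equation}
So $q$ is feasible on the grid, and the constraints at $0$ and at all $u_j,v_j$ are active.

We claim that $q$ is optimal. It suffices to write $\nabla D(q)$ as a nonnegative combination of the vectors $A(\cdot)$ at these points. The $t_j$ and $z_j$ components require the two multipliers in block $j$ to have total mass $w_j(1+2\eta t_j)/c_j$ and barycenter
\[
 \tilde\theta_j=\frac{\theta_j-\eta z_j+\omega z_{j+1}/2}{1+2\eta t_j},\qquad|\tilde\theta_j-\theta_j|\le3\eta .
\]
The numbers $u_j$, $v_j$ and $\theta_j-\frac13$ are multiples of $16^{-N}$. Hence $\theta_j$ is at distance at least $16^{-N}/3>3\eta$ from $u_j$ and $v_j$. Thus $\tilde\theta_j\in(u_j,v_j)$ and both multipliers are positive. The $q_0$ component determines the multiplier at $0$, which is at least $\Gamma-2\eta-2N/c_1>0$. This proves the claim.

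By \eqref{eq:block}, the Frank--Wolfe rule bisects the cell $[u_j,v_j]$ of a block maximizing $c_j4^{-\ell_j}$. While block $1$ is unrefined, this forces $\ell_j\le4(j-1)$, so all depths stay at most $4N-3$. There are finitely many such cells. Hence there is a first iteration $k_1$ at which block $1$ receives a point, and the description above is valid for all $k\le k_1$.

\emph{Counting.} Suppose that a point $z$ is inserted in block $j<N$ at an iteration $k\le k_1$, as the midpoint of a cell of depth $\ell$. Maximality gives $\ell_{j+1}\ge\ell+4$. So in block $j+1$, the two dyadic intervals of depths $\ell+2$ and $\ell+3$ containing $\frac13+\frac z2$ were bisected earlier.

Distinct points $z,z'$ give distinct intervals. Indeed, if both gave the same interval of depth $r$, both would be multiples of $2^{1-r}$. Then $\frac13+\frac z2$ and $\frac13+\frac{z'}2$ would be interior points of that interval at distance at least $2^{-r}$, which is impossible. So each block receives at least twice as many points as the previous one, all before iteration $k_1$. It follows that $k_1\ge2^{N-1}$.

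\emph{The error.} Let $q$ be the dual iterate at an iteration $k\le k_1$, and $q^\star$ the solution of $\calD(\Omega)$. At the midpoint of block $1$, we have $A^*(q-q^\star)\ge c_1/4$. Evaluation at this point is a linear form in the coordinates $(q_0,z_1,t_1)$ of norm at most $\sqrt3$. By optimality of $q$ and \eqref{eq:Q},
\[
 J(\mu_k)-J^\star=D(q)-D(q^\star)\ge Q(q-q^\star)\ge\frac{\eta c_1^2}{96}\ge2^{-20N}.
\]

For the rule \eqref{eq:rule}, apply Theorem~\ref{th:linear} with $M\le8$, $H=1$ and $s=2N+1$. The linear part of $D$ has norm $2^{O(N)}$, and $Q(q)\ge2^{-O(N^2)}\norm q_2^2$. Since $D\ge0$ at the iterates and $\norm{\mu^\star}_\calM\le J^\star\le\max D$, both $G$ and $\norm{\mu^\star}_\calM$ are at most $2^{O(N^2)}$. So $O(N^3)$ iterations suffice.
\end{proof}

\subsection{Dependence on the sparsity and on the dimension}

Theorem~\ref{th:linear} holds for every choice of dual solutions. In that generality, neither the factor $s$ nor the restriction to $d=1$ can be removed. The examples exploit a flat objective, as does the classical example of Nemirovski for Kelley's method \cite[Section~3.3.2]{Nesterov}.

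\begin{prop}\label{prop:sharp}
In each of the following settings, and for all small $\eps$, there are a polyhedral $f$ and a run of \eqref{eq:rule} with $J(\mu_k)-J^\star=\eps$ for the stated number of iterations. The problem has a solution of mass $1$ with $s$ atoms, and the $p_k$ have Lipschitz constants bounded by an absolute constant.
\begin{enumerate}
\item[(i)] Continuous quadratic splines on an interval, $H=1$ and any $s$: at least $s\log_4(1/(9s\eps))$ iterations.
\item[(ii)] Polynomials of degree at most $2$ on $\Omega=[-2,2]^2$, $s=1$ and any finite $\Omega_0$ not containing $0$: at least $c\,\eps^{-1/2}$ iterations, with $c=c(\Omega_0)>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let the $a_i$ be a basis of the stated space, which contains the constants. Given a probability measure $\nu$, set $f(tA\nu)=(1+\eps)(1-t)$ for $t\in[0,1]$, and $f=+\infty$ elsewhere. Then
\[
 D(q)=\min\Big\{1+\eps,\int A^*q\,d\nu\Big\}.
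\]
The measure $\nu$ and the certificate $1$ show that $J^\star=1$. Any $p$ in the space with $|p|\le1$ on $\Omega_k$ and $\int p\,d\nu\ge1+\eps$ is a valid choice of $p_k$, and then $J(\mu_k)=1+\eps$.

(i) Take $\Omega$, $\Omega_0$ and the blocks as above, with $N=s$. Let $\nu$ put mass $1/s$ at the local coordinate $\frac13$ of each block. Suppose that in some block, the dyadic cell $[u,v]$ containing $\frac13$ has depth $\ell\le\log_4(1/(9s\eps))$. Take $p=1+(x-u)(v-x)$ on that block and $p=1-\eps$ on the other blocks and at $0$, with linear interpolation in between. Then $\int p\,d\nu\ge1-\eps+\frac2{9s}4^{-\ell}\ge1+\eps$, and the rule only bisects $[u,v]$. Use the $s$ blocks one after the other.

(ii) Let $\nu=\delta_0$ and $\eps\le1/15$. For a unit vector $u$ with unit normal $u^\perp$, set
\[
 p_u(x)=1+2\eps-\eps(\sprod{u,x}-1)^2-\tfrac18\sprod{u^\perp,x}^2 .
\]
Then $p_u(0)=1+\eps$ and $p_u\ge-1$ on $\Omega$. The only local maximizer of $|p_u|$ above $1$ is $u$. Moreover, $p_u(x)\le1$ whenever $|\sprod{u^\perp,x}|\ge4\sqrt\eps$.

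Fix an arc of the unit circle, of length at most $\pi/2$, on which $\min_{x\in\Omega_0}|\sprod{u^\perp,x}|$ is bounded away from zero. Choose points $u_0,u_1,\dots$ on it with angular spacing $2\pi\sqrt\eps$, so that $|\sprod{u_k^\perp,u_j}|\ge4\sqrt\eps$ for $j\ne k$. For small $\eps$, the choice $p_k=p_{u_k}$ is valid until the arc is exhausted.
\end{proof}

\section{Nested and hybrid methods in higher dimension}

In this section $\Omega=[0,1]^d$. We describe two modifications of the algorithm that need no non-degeneracy.

\subsection{A nested exchange algorithm}

In Proposition~\ref{prop:sharp}(ii), the violated region slips between the grid points. This cannot happen on an interval, because a point disconnects it. In a cube, slices play this role, which suggests treating one coordinate at a time.

Assume that the $a_i$ are Lipschitz and that $f$ has an $L$-Lipschitz gradient. All solutions of restricted primal problems have norm at most $S=f(0)-\inf f$. All restricted dual solutions lie in the bounded set $\{D\ge D(0)\}$, so their certificates have a common Lipschitz constant $G\ge1$. Given $\eps\in(0,1)$, set
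\[
 \kappa=\max_\Omega\norm{A(x)}_2,\qquad\gamma=\frac1{\max\{1,4L\kappa^2S\}},\qquad\eps_0=\eps,\qquad\eps_{l+1}=\gamma\eps_l^2 .
\]
For a finite set $U\subset[0,1]^l$, let $Z(U)=U\times[0,1]^{d-l}$. Algorithm~\ref{alg:nested} is started with $l=0$ and $U$ the one-point set $[0,1]^0$, so that $Z(U)=\Omega$.

\begin{algorithm}[htbp]
\caption{Nested exchange: \textsc{Solve}$(l,U)$}\label{alg:nested}
\begin{algorithmic}[1]
\State \textbf{if} $l=d$ \textbf{return} solutions $(\mu,q)$ of $\calP(U)$ and $\calD(U)$
\State Set $U'=U\times\{0,1\}$
\Loop
\State Set $(\mu,q)=\textsc{Solve}(l+1,U')$
\State \textbf{if} $|A^*q|\le1+\eps_l$ on $Z(U)$ \textbf{return} $(\mu,q)$
\ForAll{$u\in U$ and consecutive $t<t'$ with $(u,t),(u,t')\in U'$}
\If{$|A^*q|>1+2\eps_{l+1}$ somewhere on $\{u\}\times[t,t']\times[0,1]^{d-l-1}$}
\State Mark the point $(u,(t+t')/2)$
\EndIf
\EndFor
\State Add the marked points to $U'$
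\EndLoop
\end{algorithmic}
\end{algorithm}

We call the sets in line 7 \emph{slabs}. As in \cite{FGW}, we count the finite problems solved, and not the cost of maximizing certificates.

\begin{theo}\label{th:nested}
Let $T=1+\log_2G+2^d\log_2(1/(\gamma\eps))$. Algorithm~\ref{alg:nested} solves at most $(mT+1)^d$ finite problems. Its output satisfies $|A^*q|\le1+\eps$ on $\Omega$ and $J(\mu)\le J^\star+\eps S$.

Suppose in addition that for all $q$ and $c>1$, the set $\{|A^*q|>c\}$ has at most $\beta$ connected components in each slice $\{u\}\times[0,1]^{d-l}$. Then every grid has at most $(2+\beta mT)^d$ points.
\end{theo}
\begin{proof}
Consider a call with $l<d$. After line 4 we have $|A^*q|\le1+\eps_{l+1}$ on $Z(U')$, and $(\mu,q)$ solves the problems on a finite subset of $Z(U)$. Let $(\nu,q^\circ)$ solve the problems on $Z(U)$, where $\nu$ has at most $m$ atoms.

If the test in line 5 fails, then $\kappa\norm{q-q^\circ}_2>\eps_l$. By \eqref{eq:strong},
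\[
 J(\mu)-J(\nu)>\frac{\eps_l^2}{2L\kappa^2}\ge2\eps_{l+1}\norm\nu_\calM .
\]
By Lemma~\ref{lem:gap}, some atom $\xi$ of $\nu$ has $|A^*q(\xi)|>1+2\eps_{l+1}$. So $\xi$ lies strictly between the two faces of a slab, whose width exceeds $\eps_{l+1}/G$, and this slab is bisected. Since $\eps_{l+1}\ge(\gamma\eps)^{2^d}$, this happens at most $T$ times for each atom. The loop therefore runs at most $mT+1$ times. The count follows by induction on $d-l$, and the accuracy from Lemma~\ref{lem:gap}.

The set $\{|A^*q|>1+2\eps_{l+1}\}$ misses $Z(U')$. So each bisected slab contains a whole component of this set in the slice $\{u\}\times[0,1]^{d-l}$. Each pass thus adds at most $\beta\,\#U$ points, and $\#U'\le(2+\beta mT)\,\#U$.
\end{proof}

For algebraic or trigonometric polynomials of degree $n$ and fixed $d$, one can take $\beta$ polynomial in $n$ \cite{BPR}. All grids then have size polynomial in $n$ and $\log(1/\eps)$, even if the optimal certificate equals $1$ on a hypersurface. The logarithmic bound on the grid size in \cite{FGW2} assumes non-degeneracy.

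\subsection{Finite termination of the hybrid approach}

Assume now that the $a_i$ are real analytic in a neighborhood of $\Omega$, and that $f$ is real analytic. Consider $\mu=\sum_i\alpha_i\delta_{x_i}$ with distinct $x_i$ and nonzero $\alpha_i$, and let $p_\mu=-A^*\nabla f(A\mu)$. We call $\mu$ \emph{stationary} if $p_\mu(x_i)=\operatorname{sign}\alpha_i$ for all $i$, and $\partial_lp_\mu(x_i)=0$ whenever the $l$-th coordinate of $x_i$ lies in $(0,1)$. These equations hold at any critical point of $J$ as a function of the amplitudes and positions.

The hybrid method starts from $\mu_0=0$ and repeats two steps while $\max|p_{\mu_k}|>1$.
\begin{enumerate}
\item Solve the problem on a finite grid containing the support of $\mu_k$ and at least one point where $|p_{\mu_k}|>1$.
\item From this solution, move the amplitudes and positions to a stationary measure $\mu_{k+1}$ without increasing $J$.
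\end{enumerate}
This scheme contains the sliding Frank--Wolfe algorithm \cite{DDPS} and is a variant of the alternating method of \cite{FGW}. As in \cite{DDPS}, step 2 is assumed to be carried out exactly. We show that analyticity can replace the non-degeneracy assumed there. Analyticity is used with a related aim in \cite{WJL}, to prove convergence of Wasserstein--Fisher--Rao descent for Gaussian mixtures.

\begin{theo}\label{th:sliding}
The hybrid method stops after finitely many iterations, at an exact solution of \eqref{eq:primal}.
\end{theo}
\begin{proof}
If $\mu$ is stationary and $q=-\nabla f(A\mu)$, then $D(q)=f(A\mu)+\int p_\mu\,d\mu=J(\mu)$. So $\mu$ is optimal if $|p_\mu|\le1$. If instead $|p_\mu(x)|>1$, adding a small mass at $x$ with the sign of $p_\mu(x)$ decreases $J$. Hence $J(\mu_k)$ decreases strictly until the method stops. It suffices to show that $J$ takes finitely many values on stationary measures of norm at most $S=f(0)-\inf f$.

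Apply Carath\'eodory's theorem to the vectors $(\operatorname{sign}(\alpha_i)A(x_i),1)$. It lets us keep at most $m+1$ atoms, with the same signs, without changing $A\mu$ or $\norm\mu_\calM$. The measure remains stationary. There are finitely many choices for the number of atoms, for their signs $\sigma_i$, and for the open faces of the cube that contain them. For each choice, $\mu$ corresponds to a critical point of
\[
 (b,X)\mapsto\sum_ib_i+f\Big(\sum_i\sigma_ib_iA(x_i)\Big),
\]
as a function of the $b_i$ and of the free coordinates of the $x_i$. This function is analytic in a neighborhood of the compact set where $0\le b_i\le S$ and each $x_i$ lies in its closed face. A real analytic function takes finitely many values on its critical points in a compact set \cite{SS}. This ends the proof.
\end{proof}

\end{document}
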